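\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Carleson's formula for Dirichlet and Besov spaces]{Carleson's formula for weighted Dirichlet spaces and analytic Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirichlet space, Besov space, Carleson formula, inner--outer factorization}

\begin{abstract}
We prove a Carleson formula, inner factor included, for the analytic Besov spaces $B^s_{pp}$ with $1<p<\infty$ and $0<s<1+1/p$. For the Dirichlet spaces $\cD_\alpha$ it takes a closed form exactly when $-2<\alpha<1/2$. We also answer a question of Bouya and Hartmann, and show that no double integral formula of Carleson's type exists for $0<\alpha<1$.
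\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

For $f$ analytic in the unit disk $\D$ and $-1<\alpha<1$, consider
\[
\cD_\alpha(f)=\frac1\pi\int_\D|f'(z)|^2(1-|z|)^\alpha\,dx\,dy\asymp\sum_{n\ge1}n^{1-\alpha}|\hat f(n)|^2 .
\]
For $\alpha\le-1$ we take the series as the definition. Let $m$ be normalized arc length on $\T=\partial\D$. A function $f\not\equiv0$ in a Hardy space factors as $f=IO_h$. Here $O_h$ is the outer function with boundary modulus $h=|f|$, and $I$ is inner, with zeros $z_k$ and singular measure $\nu$. Put
\[
|I'(\zeta)|=\sum_k\frac{1-|z_k|^2}{|\zeta-z_k|^2}+2\int_\T\frac{d\nu(\xi)}{|\zeta-\xi|^2},\qquad\zeta\in\T .
\]
Carleson \cite{Car} proved that
\begin{equation}\label{carleson}
\cD_0(f)=\iint_{\T^2}\frac{(h^2(\xi)-h^2(\zeta))\log\frac{h(\xi)}{h(\zeta)}}{|\xi-\zeta|^2}\,dm(\xi)\,dm(\zeta)+\int_\T h^2|I'|\,dm .
\end{equation}

There are analogues for functions with derivative in $H^p$ \cite{VS} and for harmonic weights \cite{RS}. Shirokov \cite{Shi} described the outer functions in Besov spaces when the fractional part of $s$ exceeds $1/p$. For smoothness $s<1$, Aleman \cite{Ale}, Dyakonov \cite{Dya} and B\"oe \cite{Boe} obtained norms that integrate over the disk the gap between a Poisson integral and $|f(z)|$, or their powers. The more recent results of \cite{Rei,BEEH,DLM} are also integrals over the disk.

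The closest result to ours is due to Bouya and Hartmann \cite{BH}. To state it, set
\[
\ell_\zeta=\one_{\{h\le h(\zeta)/2\}}\log\frac{h(\zeta)}{h},\qquad
N_\alpha(h)=\iint_{\T^2}\frac{|h(\xi)-h(\zeta)|^2}{|\xi-\zeta|^{2-\alpha}}\,dm(\xi)\,dm(\zeta),
\]
\[
X_\delta(\zeta)=\Big(\int_{|\xi-\zeta|\ge\delta}\frac{\ell_\zeta(\xi)\,dm(\xi)}{|\xi-\zeta|^2}\Big)^{1-\alpha}+\int_{|\xi-\zeta|\le\delta}\frac{\ell_\zeta(\xi)\,dm(\xi)}{|\xi-\zeta|^{2-\alpha}} .
\]
For measurable $\lambda>0$ on $\T$ let $E_\alpha(h,\lambda)=\int_\T h^2(\zeta)X_{\lambda(\zeta)}(\zeta)\,dm(\zeta)$. Up to normalization, this is $n_\alpha+\tilde n_\alpha$ in their notation. They prove, for $0\le\alpha<1$,
\begin{equation}\label{BH}
\|h\|_2^2+\cD_\alpha(O_h)\asymp\|h\|_2^2+N_\alpha(h)+\inf_\lambda E_\alpha(h,\lambda).
\end{equation}
They also show that the infimum may be replaced by the value at a function $\mu_h$, recalled in Section~\ref{question}. They ask whether, with this choice, $\|h\|_2^2$ can be deleted from both sides.

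We remove from \eqref{BH} the infimum, the second term of $X_\delta$, the term $\|h\|_2^2$ and the assumption that $f$ is outer. We also allow any $1<p<\infty$, and we reach the largest possible range of smoothness.

We write $g(x)$ for $g(e^{ix})$, and $\Delta_t^2g(x)=g(x+t)-2g(x)+g(x-t)$. For $1<p<\infty$ and $0<s<2$, the seminorm of $B^s_{pp}$ is given by
\[
[g]^p=\int_0^\infty\int_0^{2\pi}|\Delta^2_tg(x)|^p\,dx\,\frac{dt}{t^{1+sp}} .
\]
If $p=2$ and $2s=1-\alpha$, then $[f]^2\asymp\cD_\alpha(f)$, and $[h]^2\asymp N_\alpha(h)$ for $\alpha>-1$. For $\alpha\le-1$ we put $N_\alpha(h)=[h]^2$.

Throughout, $\zeta$ is a point of $\T$ at which $f$ has a finite nonzero radial limit. Define a measure on $\overline\D$ by
\[
d\tau_\zeta=\ell_\zeta\,dm+d\nu+\sum_k(1-|z_k|)\delta_{z_k},
\]
and set
\[
A_f(\zeta)=\int\frac{d\tau_\zeta(w)}{|\zeta-w|^2},\qquad U(\zeta,t)=\int\frac{t\,d\tau_\zeta(w)}{t^2+|\zeta-w|^2},
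\]
\[
\Lambda_f(\zeta)=\sup\{1/t:\ t>0,\ U(\zeta,t)>\eta\},\qquad\eta=\tfrac1{200},\quad\sup\emptyset=0 .
\]
Since $U\le tA_f$, we have $\Lambda_f\le200A_f$.

\begin{thm}\label{main}
Let $1<p<\infty$ and $0<s<1+1/p$. For every $f=IO_h\in H^p$,
\begin{equation}\label{lam}
[f]^p\asymp[h]^p+\int_\T h^p\Lambda_f^{sp}\,dm .
\end{equation}
If moreover $sp>1/2$, then
\begin{equation}\label{closed}
[f]^p\asymp[h]^p+\int_\T h^pA_f^{sp}\,dm .
\end{equation}
Infinite values are allowed, and the constants depend only on $p$ and $s$. Both ranges are sharp: \eqref{closed} fails for $sp\le1/2$, and both formulas fail for $1+1/p\le s<2$.
\end{thm}

The case $p=2$ of \eqref{closed} reads as follows.

\begin{coro}\label{cor}
For $-2<\alpha<1/2$,
\[
\cD_\alpha(IO_h)\asymp N_\alpha(h)+\int_\T h^2(\zeta)\Big(|I'(\zeta)|+\int_{h(\xi)\le\frac12h(\zeta)}\frac{\log\frac{h(\zeta)}{h(\xi)}}{|\xi-\zeta|^2}\,dm(\xi)\Big)^{1-\alpha}dm(\zeta).
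\]
\end{coro}

At $\alpha=0$ this is \eqref{carleson} up to constants. For $h=1$ and $0<\alpha<1/2$ it recovers Ahern's theorem \cite{Ah} that $I\in\cD_\alpha$ if and only if $I'\in H^{1-\alpha}$. We offer no substitute for Theorem~\ref{main} when $s\ge1+1/p$, and we do not treat $p\le1$.

The answer to the question of \cite{BH} depends on $\alpha$.

\begin{thm}\label{answer}
Let $0\le\alpha<1$. Then $\cD_\alpha(O_h)\asymp N_\alpha(h)+\inf_\lambda E_\alpha(h,\lambda)$. The equivalence
\[
\cD_\alpha(O_h)\asymp N_\alpha(h)+E_\alpha(h,\mu_h)
\]
holds for all $O_h\in H^2$ with $N_\alpha(h)<\infty$ if and only if $\alpha\le1/2$.
\end{thm}

One would prefer a plain double integral, as in \eqref{carleson}. One candidate was ruled out in \cite{BH}. In fact every candidate fails.

\begin{thm}\label{nogo}
Let $0<\alpha<1$. There is no Borel function $k:(0,\infty)^2\times\T^2\to[0,\infty]$ such that
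\[
\cD_\alpha(O_h)\asymp\iint_{\T^2}k\big(h(\zeta),h(\xi),\zeta,\xi\big)\,dm(\zeta)\,dm(\xi)
\]
for all positive step functions $h$. The same is true with $\|h\|_2^2+\cD_\alpha(O_h)$ on the left.
\end{thm}

Section~\ref{aux} collects the tools, and Section~\ref{Lambda} studies $\Lambda_f$. Sections~\ref{suff} and~\ref{nec} bound $[f]$ from above and from below. Section~\ref{question} proves the positive part of Theorem~\ref{answer}. All counterexamples are in Section~\ref{examples}.

\section{Auxiliary results}\label{aux}

We write $\sigma=sp$, $\zeta=e^{ix}$ and, for $0<t\le1$, $z=(1-t)\zeta$. The Poisson integral of $g$ at $z$ is $P_z[g]$. For a function $\phi$ of $(\zeta,t)$ put
\[
\|\phi\|_*^p=\int_\T\int_0^\infty|\phi(\zeta,t)|^p\,\frac{dt}{t^{1+\sigma}}\,dm(\zeta),
\]
where expressions involving $z$ are taken to be $0$ for $t>1$. We use three standard facts.

\smallskip
\noindent(F1) For $f\in H^p$ and $0<s<2$, we have $[f]\asymp\|t^2(zf')'\|_*$. For $s<1$ we also have $[f]\asymp\|tf'(z)\|_*$, and for $g\in L^p(\T)$,
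\[
[g]^p\asymp\iint_{\T^2}\frac{|g(\xi)-g(\zeta)|^p}{|\xi-\zeta|^{1+\sigma}}\,dm(\xi)\,dm(\zeta).
\]
See \cite[Appendix 2]{Pel}. By M.~Riesz's theorem, the Herglotz integral $F$ of $g$ satisfies $[F]\lesssim[g]$.

\smallskip
\noindent(F2) Define
\[
\omega_q(x,t)=\Big(\frac1t\int_{-t}^t|g(x+y)-g(x)|^q\,dy\Big)^{1/q},\qquad
\beta(x,t)=\min_{L\text{ affine}}\ \sup_{[x-t,x+t]}|g-L| .
\]
If $p\le q<\infty$ and $1/p-1/q<s<1$, then $\|\omega_q\|_*\lesssim[g]$. If $1/p<s<2$ and $[g]<\infty$, then $g$ has a continuous representative, for which $\|\beta\|_*\lesssim[g]$. These estimates belong to the description of Besov spaces by local oscillations \cite{Dor}, \cite[\S3.5]{Tri}. They follow by applying on $[x-t,x+t]$ the Sobolev embedding for a smoothness index slightly below $s$, and then integrating in $x$ and $t$.

\smallskip
\noindent(F3) If $r\ge1$, $0<\sigma<r$ and $\phi\ge0$, then the substitution $y=tv$ and Minkowski's inequality give
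\[
\int_0^\infty\Big(\int_0^\infty\frac{t\,\phi(y)}{t^2+y^2}\,dy\Big)^r\frac{dt}{t^{1+\sigma}}\lesssim\int_0^\infty\phi(y)^r\frac{dy}{y^{1+\sigma}} .
\]

Next put $u(\zeta,t)=P_z[\ell_\zeta]+\log(1/|I(z)|)$. For $w\in\overline\D$ we have $|1-\bar wz|\asymp t+|\zeta-w|$. Hence the Blaschke factor $b_k$ with zero $z_k$ satisfies
\[
1-|b_k(z)|^2\asymp\frac{t(1-|z_k|)}{t^2+|\zeta-z_k|^2}.
\]
For $0\le a\le1$ we have $1-a\le\log(1/a)$ and $\min(1,\log(1/a))\le2(1-a)$. Therefore
\begin{equation}\label{uU}
\min(1,u)\lesssim U\lesssim u,\qquad0<t\le1 .
\end{equation}

The following lemma may be viewed as a truncated version of the Richter--Sundberg formula \cite{RS}. It says that $\tau_\zeta$ is controlled by the \emph{large} oscillations of $f$ alone.

\begin{lem}\label{sub}
Let $v_\zeta=\log^+\big(4|f-f(\zeta)|/h(\zeta)\big)$. Then
\begin{equation}\label{Abound}
A_f(\zeta)\lesssim\int_\T\frac{v_\zeta(\xi)}{|\xi-\zeta|^2}\,dm(\xi).
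\end{equation}
Moreover, for $q\ge1$ and $0<t\le1$,
\begin{equation}\label{Ubound}
h(\zeta)^q\min(1,U(\zeta,t))\lesssim_qP_z\big[|f-f(\zeta)|^q\big].
\end{equation}
\end{lem}

\begin{proof}
Consider the Lipschitz functions on the plane
\[
\Phi(w)=\int_0^{3/4}\log^+\frac{|w|}r\;r\,dr,\qquad\Phi_1(w)=\int_{1/4}^{7/4}\log^+\frac{|w-1|}r\;r\,dr .
\]
Their Laplacians are the indicator functions of $\{|w|<3/4\}$ and $\{1/4<|w-1|<7/4\}$. The first set lies in the second, so $W=\Phi_1-\Phi$ is subharmonic. We have $\Phi_1(w)\lesssim\log^+(4|w-1|)$. Also
\[
\Phi(w)=\tfrac9{32}\log|w|+\text{const}+\psi(w),\qquad\psi(w)=\int_0^{3/4}\log^+\frac r{|w|}\;r\,dr .
\]
The function $\psi\ge0$ vanishes for $|w|\ge3/4$, and $\psi(w)\gtrsim\log(1/|w|)$ for $|w|\le1/2$.

Let $g=f/f(\zeta)$. Since $g\in H^1$ and $W$ is Lipschitz and subharmonic, $W(g(z))\le P_z[W(g)]$. If $|g(z)-1|\le1/4$, then $\Phi_1$ and $\psi$ vanish at $g(z)$, and this inequality becomes
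\[
\tfrac9{32}\log\frac1{|I(z)|}+P_z[\psi(g)]\le P_z[\Phi_1(g)] .
\]
Together with \eqref{uU}, this gives
\begin{equation}\label{Uv}
U(\zeta,t)\lesssim P_z[v_\zeta]\qquad\text{whenever }|f(z)-f(\zeta)|\le h(\zeta)/4 .
\end{equation}
The condition holds for all small $t$. Dividing by $t$ and letting $t\to0$ yields \eqref{Abound}, because $U/t$ increases to $A_f$.

When the condition in \eqref{Uv} holds, \eqref{Ubound} follows from $\log^+a\le a^q$. When it fails, \eqref{Ubound} follows from Jensen's inequality.
\end{proof}

The last tool concerns a continuous complex function $g$ on $\T$. Put
\[
\omega(x,t)=\sup_{|y|\le t}|g(x+y)-g(x)|,\qquad\omega^*=\omega\,\one_{\{\omega\ge|g(x)|/4\}},
\]
\[
G(x)=\sup_{t>0}t^{-s}\big(\omega^*(x,t)+\beta(x,t)\big).
\]
Whenever $s<2$ we fix $\gamma$ with $s/2<\gamma<\min(1,s)$.

\begin{lem}\label{real}
Let $1/p<s<1+1/p$ and $[g]<\infty$. Then $\|\omega^*\|_*+\|G\|_p\lesssim[g]$. If $0<\rho<\infty$ and $\rho^sG(x)\le|g(x)|$, then for all $t>0$
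\begin{equation}\label{omega}
\omega^*(x,t)\le|g(x)|(t/\rho)^s,\qquad\omega(x,t)\lesssim|g(x)|\max\{(t/\rho)^\gamma,(t/\rho)^s\}.
\end{equation}
\end{lem}

\begin{proof}
Fix $K\ge8$. Let $R=[a,a+Kt]$ and $b=\beta(a,2Kt)$. Let $L$ be an affine function attaining $b$, and let $\kappa$ be the modulus of its slope. For $x\in R$ we have $\omega(x,t)\le\kappa t+2b$. If $\kappa t\le b$, then $\int_R\omega^*(x,t)^p\,dx\le Kt(3b)^p$.

Suppose instead that $\kappa t>b$, and that $\omega^*(x_0,t)>0$ for some $x_0\in R$. Every such point satisfies $|g(x_0)|\le12\kappa t$, hence $|L(x_0)|\le13\kappa t$. These points therefore lie in an interval of length $26t$, and
\[
\int_R\omega^*(x,t)^p\,dx\le26t(3\kappa t)^p .
\]
On the other hand, every $x\in R$ satisfies $\omega(x,Kt)\ge K\kappa t-2b\ge K\kappa t/2$, and
\[
|g(x)|\le|g(x_0)|+\omega(x,Kt)\le4\,\omega(x,Kt).
\]
Thus $\omega^*(x,Kt)\ge K\kappa t/2$ on all of $R$. In every case,
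\[
\int_R\omega^*(x,t)^p\,dx\le Kt(3b)^p+26\cdot6^pK^{-1-p}\int_R\omega^*(x,Kt)^p\,dx .
\]

Integrate over $a\in[0,2\pi]$, divide by $Kt$, and integrate against $t^{-1-\sigma}dt$ over $t>\varepsilon$. The quantity
\[
S_\varepsilon=\int_\varepsilon^\infty\int_0^{2\pi}\omega^*(x,t)^p\,dx\,\frac{dt}{t^{1+\sigma}}
\]
is finite because $g$ is bounded, and we obtain
\[
S_\varepsilon\le C_K\|\beta\|_*^p+26\cdot6^pK^{\sigma-1-p}S_\varepsilon .
\]
Since $\sigma<p+1$, the last term can be absorbed when $K$ is large. Letting $\varepsilon\to0$ and using (F2) gives $\|\omega^*\|_*\lesssim[g]$. Both $\omega^*$ and $\beta$ are nondecreasing in $t$, so $\|G\|_p\lesssim\|\omega^*+\beta\|_*\lesssim[g]$.

The first bound in \eqref{omega} is immediate. It implies the second for $t\ge\rho$, since $\omega\le\max(|g(x)|/4,\omega^*)$. Comparison with a best affine approximant gives
\[
\omega(x,t/2)\le\tfrac12\omega(x,t)+3\beta(x,t).
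\]
Iterating from $t=\rho$, with $\beta(x,t)\le|g(x)|(t/\rho)^s$, we get $\omega(x,2^{-j}\rho)\lesssim2^{-j\gamma}|g(x)|$.
\end{proof}

\section{The function $\Lambda_f$}\label{Lambda}

The function $\Lambda_f$ is modelled on $1/\mu_h$ from \cite{BH}. We abbreviate it to $\Lambda$, and put
\[
\Theta(\zeta)=\int_0^1\min(1,U(\zeta,t))\,\frac{dt}{t^{1+\sigma}} .
\]
Suppose $U(\zeta,t_0)>\eta$. If $t_0\le1$, then $U\ge\eta/2$ on $[t_0/2,t_0]$, because $U/t$ is nonincreasing. If $t_0>1$, then $\tau_\zeta(\overline\D)\ge\eta$, so $U\ge\eta/10$ on $[1/2,1]$. Hence
\begin{equation}\label{LT}
\Lambda^\sigma\lesssim\Theta .
\end{equation}

The next lemma bounds $\tau_\zeta$ near $\zeta$ by the values of $\Lambda$ at neighbouring points. It is what makes the second term of $X_\delta$ unnecessary. Let
\[
B(\zeta,t)=\{w\in\overline\D:|w-\zeta|\le t\},\qquad J(\zeta,t)=\T\cap B(\zeta,17t).
\]

\begin{lem}\label{cover}
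Let $t>0$.

\noindent{\rm(a)} If $t\Lambda(\zeta)<1$, then
\[
h(\zeta)^p\,\tau_\zeta(B(\zeta,t))\lesssim\int_{J(\zeta,t)}\big(|h-h(\zeta)|^p+h^p\one_{\{2t\Lambda\ge1\}}\big)\,dm .
\]
{\rm(b)} If $h>h(\zeta)/2$ a.e.\ on $J(\zeta,t)$ and $\int_{J(\zeta,t)}\Lambda\,dm<1$, then $\tau_\zeta(B(\zeta,t))=0$.
\end{lem}

\begin{proof}
For a dyadic arc $Q$, with $\T$ itself included, let
\[
S(Q)=\{r\xi:\ \xi\in Q,\ 1-m(Q)\le r\le1\}.
\]
Its diameter is at most $8m(Q)$. Call $Q$ \emph{heavy} if $\tau_\zeta(S(Q))\ge2m(Q)$, or if $S(Q)$ contains a zero with $1-|z_k|>m(Q)/2$.

Let $Q$ be heavy, and let $\xi\in Q$ satisfy $h(\xi)>h(\zeta)/2$. Then $\ell_\xi\ge\ell_\zeta-\log4$, so in both cases $\tau_\xi(S(Q))\ge m(Q)/2$. It follows that $U(\xi,m(Q))\ge1/130>\eta$, and so
\begin{equation}\label{heavy}
\Lambda(\xi)\ge1/m(Q).
\end{equation}

Let $\mathcal A$ be the family of dyadic arcs $Q$ such that $m(Q)\le2t$ and $S(Q)$ meets $B(\zeta,t)$. Their boxes $S(Q)$ lie in $B(\zeta,17t)$. Let $\mathcal F$ consist of the maximal heavy members of $\mathcal A$.

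The boxes of $\mathcal F$ contain all the zeros in $B(\zeta,t)$. By dyadic differentiation, they also contain $\nu$-almost every point of $B(\zeta,t)$, and $m$-almost every point of $\T\cap B(\zeta,t)$ at which $\ell_\zeta>2$. Consequently
\begin{equation}\label{mass}
\tau_\zeta(B(\zeta,t))\le2m\big(\{\xi\in J(\zeta,t):h(\xi)\le h(\zeta)/2\}\big)+\sum_{Q\in\mathcal F}\tau_\zeta(S(Q)).
\end{equation}
Under the hypotheses of (b), \eqref{heavy} forces $\mathcal F$ to be empty. This proves (b).

For (a), put $t'=\min(t,1)$. Then $U(\zeta,t')\le\eta$, so $\tau_\zeta(B(\zeta,17t))\le290\eta t'\le4t'$. An arc $Q\in\mathcal F$ either satisfies $m(Q)\ge t'$ or has a parent in $\mathcal A$ that is not heavy. In both cases $\tau_\zeta(S(Q))\le4m(Q)$. By \eqref{heavy} and \eqref{mass},
\[
\tau_\zeta(B(\zeta,t))\le6\,m\big(\{\xi\in J(\zeta,t):\ h(\xi)\le h(\zeta)/2\ \text{ or }\ 2t\Lambda(\xi)\ge1\}\big).
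\]
On this set, $h(\zeta)^p$ is at most $2^p$ times the integrand in (a).
\end{proof}

\section{The sufficiency}\label{suff}

Put $\mathcal R=[h]^p+\int_\T h^p\Lambda^\sigma\,dm$ and assume that $\mathcal R<\infty$. We prove that $[f]^p\lesssim\mathcal R$. Since $\Lambda\le200A_f$, this is the upper bound in both \eqref{lam} and \eqref{closed}.

\subsection{The case $s<1$}
We start with Pavlovi\'c's Schwarz lemma argument \cite{Pav}; compare also \cite{Boe}. Let $M$ be the maximum of $|f|$ on the disk $|w-z|\le t/2$. The Schwarz--Pick lemma gives $t|f'(z)|\le4(M-|f(z)|)$. Harnack's inequality gives $M\le h(\zeta)+CP_z[|h-h(\zeta)|]$. Finally,
\[
\log\frac{h(\zeta)}{|f(z)|}\le\frac{2P_z[|h-h(\zeta)|]}{h(\zeta)}+u(\zeta,t).
\]
Using $1-e^{-a}\le\min(1,a)$ and \eqref{uU}, we obtain
\begin{equation}\label{first}
t|f'(z)|\lesssim P_z[|h-h(\zeta)|]+h(\zeta)\min(1,U(\zeta,t)).
\end{equation}
By (F3) and (F1), the first term on the right has norm $\|\cdot\|_*$ at most $C[h]$.

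For the second term, fix $\zeta$ and let $\rho=1/\Lambda(\zeta)\in(0,\infty]$. Put
\[
\phi(y)=y^{-1}\tau_\zeta\big(B(\zeta,\min(y,\rho/2))\big).
\]
Since $U(\zeta,y)\le\eta$ for $y<\rho$, we have $\phi(y)\le\min(1,\rho/y)$. The part of $\tau_\zeta$ outside $B(\zeta,\rho/2)$ contributes at most $4(t/\rho)U(\zeta,\rho/2)\le t/\rho$ to $U(\zeta,t)$. For the remaining part we use
\[
\frac t{t^2+d^2}=\int_d^\infty\frac{2ty}{(t^2+y^2)^2}\,dy .
\]
This gives
\[
\min(1,U(\zeta,t))\le\min(1,t/\rho)+2\int_0^\infty\frac{t\,\phi(y)}{t^2+y^2}\,dy .
\]
By (F3) and the inequality $\phi^p\le\phi$,
\[
\int_0^\infty\min(1,U)^p\frac{dt}{t^{1+\sigma}}\lesssim\Lambda(\zeta)^\sigma+\int_0^{\rho/2}\tau_\zeta(B(\zeta,y))\frac{dy}{y^{2+\sigma}} .
\]

Multiply by $h(\zeta)^p$, integrate in $\zeta$, and apply Lemma~\ref{cover}(a). By Fubini's theorem, the last term contributes at most a constant times
\[
\iint_{\T^2}\frac{|h(\xi)-h(\zeta)|^p}{|\xi-\zeta|^{1+\sigma}}\,dm(\xi)\,dm(\zeta)+\int_\T h(\xi)^p\int_{1/(2\Lambda(\xi))}^\infty\frac{dy}{y^{1+\sigma}}\,dm(\xi)\lesssim\mathcal R .
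\]
Hence $[f]^p\lesssim\mathcal R$, by \eqref{first} and (F1).

\subsection{The case $1\le s<1+1/p$}
Now $\sigma>1$. We may assume that $h$ is continuous and that $f$ is not constant. Apply Lemma~\ref{real} with $g=h$.

Let $V=h^{1/s}\Lambda\in L^\sigma$, and let $\mathcal MV$ be its Hardy--Littlewood maximal function. For a small constant $c=c(s)>0$, define $\rho=\rho(\zeta)$ by
\[
c/\rho=h^{-1/s}\big(G^{1/s}+\mathcal MV\big).
\]
Lemma~\ref{real} and the maximal theorem in $L^\sigma$ give
\begin{equation}\label{rho}
\int_\T h^p\rho^{-\sigma}\,dm\lesssim\mathcal R .
\end{equation}
In particular $\rho>0$ a.e. Also $\rho<\infty$. Otherwise $h$ would be constant and $\Lambda=0$ a.e., and then $f$ would be constant by Lemma~\ref{cover}(b).

The estimates \eqref{omega} hold with this $\rho$. Moreover $\omega^*(x,27\rho)\le(27c)^sh(\zeta)$. For small $c$ this forces $|h-h(\zeta)|<h(\zeta)/4$ on $J(\zeta,\rho)$. It follows that
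\[
\int_{J(\zeta,\rho)}\Lambda\,dm\le C\rho\,h(\zeta)^{-1/s}\mathcal MV(\zeta)\le Cc<1 .
\]
We also have $\rho\Lambda\le c$ a.e., so $U(\zeta,\rho)\le\eta$. Lemma~\ref{cover}(b) now yields, for a.e.\ $\zeta$,
\begin{equation}\label{gap}
\tau_\zeta(B(\zeta,\rho))=0,\qquad\int\frac{d\tau_\zeta(w)}{|\zeta-w|^2}\le\frac1\rho,\qquad\int\frac{d\tau_\zeta(w)}{|\zeta-w|^3}\le\frac1{\rho^2}.
\end{equation}

\subsubsection*{The region $t\ge\rho/2$}
We use Cauchy's estimates, the subharmonicity of $|f|^{1/2}$, and Harnack's inequality. As $h(x+y)\le\frac54h(x)+\omega^*(x,|y|)$, they give
\[
t^2|(zf')'|\lesssim\big(P_z[h^{1/2}]\big)^2\lesssim h(\zeta)+\Big(\int_0^\infty\frac{t\,\omega^*(x,y)^{1/2}}{t^2+y^2}\,dy\Big)^2 .
\]
Apply \eqref{rho} to the first term, and (F3) with $r=2p$ to the second. This region contributes at most $C(\mathcal R+\|\omega^*\|_*^p)\lesssim\mathcal R$ to $\|t^2(zf')'\|_*^p$.

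\subsubsection*{The region $t<\rho/2$}
By \eqref{gap}, $f(z)\ne0$. With $\varphi=f'/f$ we have
\[
(zf')'=f\cdot\big((z\varphi)'+z\varphi^2\big),
\]
\[
\varphi(z)=\frac{I'(z)}{I(z)}+\int_\T\frac{2\xi}{(\xi-z)^2}\log\frac{h(\xi)}{h(\zeta)}\,dm(\xi),
\]
\[
\frac{I'(z)}{I(z)}=\sum_k\frac{1-|z_k|^2}{(z-z_k)(1-\bar z_kz)}-\int_\T\frac{2\xi\,d\nu(\xi)}{(\xi-z)^2}.
\]
On the support of $\tau_\zeta$ we have $|1-\bar wz|\ge|z-w|\ge|\zeta-w|/2$. So \eqref{gap} gives $|I'/I|\lesssim\rho^{-1}$ and $|(zI'/I)'|\lesssim\rho^{-2}$ at $z$.

Write
\[
\log\frac{h(\xi)}{h(\zeta)}=\frac{h(\xi)-h(\zeta)}{h(\zeta)}+e(\xi),\qquad d=|\xi-\zeta| .
\]
Then
\[
\Big|\log\frac{h(\xi)}{h(\zeta)}\Big|\lesssim(d/\rho)^\gamma+\ell_\zeta(\xi),\qquad|e(\xi)|\lesssim(d/\rho)^{2\gamma}+\ell_\zeta(\xi).
\]
Indeed, where $h(\xi)\le h(\zeta)/2$, both left sides are at most $\ell_\zeta(\xi)$. Elsewhere we use \eqref{omega}, with Taylor's formula if $d\le\rho$. If $d>\rho$, we use the slow growth of the logarithm and the inequality $s<2\gamma$.

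Recall that $|\xi-z|\asymp t+d$ and $\gamma<1$. With \eqref{gap}, we get
\[
t\int_\T\frac{|\log(h(\xi)/h(\zeta))|}{|\xi-z|^2}\,dm(\xi)\lesssim(t/\rho)^\gamma,\qquad t^2\int_\T\frac{|e(\xi)|}{|\xi-z|^3}\,dm(\xi)\lesssim(t/\rho)^{2\gamma}.
\]
The first estimate gives $|f(z)|\lesssim h(\zeta)$ and $t|\varphi(z)|\lesssim(t/\rho)^\gamma$. If $F$ is the Herglotz integral of $h$, the second gives
\[
t^2\big|(z\varphi)'-(zF')'/h(\zeta)\big|\lesssim(t/\rho)^{2\gamma}.
\]
Therefore
\[
t^2|(zf')'|\lesssim t^2|(zF')'|+h(\zeta)(t/\rho)^{2\gamma}.
\]
Since $2\gamma>s$, this region contributes at most $C([F]^p+\int h^p\rho^{-\sigma}dm)\lesssim\mathcal R$. By (F1), the sufficiency is proved.

\section{The necessity}\label{nec}

Assume that $[f]<\infty$. When $s<1$, and in particular when $\sigma\le1$, (F1) and the triangle inequality give $[h]\lesssim[f]$. The three lemmas below, together with $\Lambda\le200A_f$, complete the proof of \eqref{lam} and \eqref{closed}. The first is close to \cite[Lemma 3.3]{BH}.

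\begin{lem}\label{n1}
If $\sigma<1$, then $\int_\T h^p\Lambda^\sigma\,dm\lesssim\int_\T h^p\Theta\,dm\lesssim[f]^p$.
\end{lem}

\begin{proof}
The first inequality is \eqref{LT}. For the second, use \eqref{Ubound} with $q=p$, the estimate $\int_0^1t^{-\sigma}(t^2+d^2)^{-1}dt\lesssim d^{-1-\sigma}$, and (F1).
\end{proof}

\begin{lem}\label{n2}
If $1/2<\sigma\le1$, then $\int_\T h^pA_f^\sigma\,dm\lesssim[f]^p$.
\end{lem}

\begin{proof}
Let $q=1/s$, so that $q\ge p$ and $q\sigma=p$. Put $t_j=2^{-j}\pi$, and form $\omega_q$ with $g=f$. By \eqref{Abound} and the inequality $\log^+a\le a^q$,
\[
h(\zeta)^qA_f(\zeta)\lesssim\int_\T\frac{|f(\xi)-f(\zeta)|^q}{|\xi-\zeta|^2}\,dm(\xi)\lesssim\sum_{j\ge0}t_j^{-1}\omega_q(x,t_j)^q .
\]
Raising to the power $\sigma\le1$, we get
\[
h(\zeta)^pA_f(\zeta)^\sigma\lesssim\sum_{j\ge0}t_j^{-\sigma}\omega_q(x,t_j)^p\lesssim\int_0^\infty\omega_q(x,t)^p\frac{dt}{t^{1+\sigma}} .
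\]
The condition $1/p-1/q<s$ in (F2) is exactly $\sigma>1/2$. Integrating in $x$ finishes the proof.
\end{proof}

\begin{lem}\label{n3}
If $1<\sigma<p+1$, then $[h]^p+\int_\T h^pA_f^\sigma\,dm\lesssim[f]^p$.
\end{lem}

For real-valued functions, the boundedness of $g\mapsto|g|$ in this range is the theorem of Bourdaud and Meyer \cite{BM}. We need it for complex functions, and it comes out of the proof.

\begin{proof}
We may assume that $f$ is not constant. Apply Lemma~\ref{real} with $g=f$, and define $\rho$ by $\rho^sG=h$. Then
\[
\int_\T h^p\rho^{-\sigma}dm=\|G\|_p^p\lesssim[f]^p .
\]
By \eqref{omega},
\[
v_\zeta(e^{i(x+y)})\le\log^+\big(4\omega^*(x,|y|)/h(\zeta)\big)\le\log^+\big(4(|y|/\rho)^s\big).
\]
So \eqref{Abound} gives $A_f\lesssim1/\rho$, which settles the integral.

For complex numbers $a\ne0$ and $w$ we have
\[
0\le|a+w|-|a|-\frac{\operatorname{Re}(\bar aw)}{|a|}\le\frac{|w|^2}{2|a|}.
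\]
Hence $|\Delta_t^2h|\le|\Delta_t^2f|+\omega^2/h$. For $t\le\rho$, this and \eqref{omega} give
\[
|\Delta_t^2h|\lesssim|\Delta_t^2f|+h\,(t/\rho)^{2\gamma}.
\]
For $t>\rho$ we use $|\Delta_t^2h|\le2\omega\le h/2+2\omega^*$. Since $2\gamma>s$, integration yields
\[
[h]^p\lesssim[f]^p+\int_\T h^p\rho^{-\sigma}dm+\|\omega^*\|_*^p\lesssim[f]^p .\qedhere
\]
\end{proof}

For $p=2$, the constants in Section 4.1 and Lemma~\ref{n2} are uniform for $3/8\le s\le1/2$. So, as in \cite{BH}, our constants stay bounded as $\alpha\to0^+$.

\section{The question of Bouya and Hartmann}\label{question}

Here $p=2$, $\sigma=1-\alpha$ and $f=O_h$. If $\alpha=0$, then $X_\delta=A_f$ for every $\delta$, and Theorem~\ref{answer} follows from Corollary~\ref{cor}. So let $0<\alpha<1$, and assume, as we may, that $N_\alpha(h)<\infty$. With $d=|\xi-\zeta|$, put
\[
a_\delta=\int_{d\ge\delta}\frac{\ell_\zeta}{d^2}\,dm,\qquad\tilde a_\delta=\int_{d\le\delta}\ell_\zeta\,dm .
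\]
Both are continuous in $\delta>0$. By definition, $\mu=\mu_h(\zeta)$ is the supremum of those $r\in(0,1]$ for which $\max(\delta a_\delta,\tilde a_\delta/\delta)\le2$ for all $\delta\le r$. It is positive a.e.\ by \cite[Lemma 3.2]{BH}.

\subsection*{Upper bounds for $\cD_\alpha$}
Since $t/(t^2+d^2)\le t^\sigma d^{-1-\sigma}$, we have for every $\delta>0$
\[
U(\zeta,t)\le ta_\delta+t^\sigma\int_{d\le\delta}\frac{\ell_\zeta}{d^{1+\sigma}}\,dm .
\]
Therefore $\Lambda^\sigma\lesssim X_\delta$ pointwise. By \eqref{lam}, $\cD_\alpha(f)\lesssim N_\alpha(h)+E_\alpha(h,\lambda)$ for every $\lambda$.

\subsection*{Lower bounds for $\cD_\alpha$}
For $\delta\le\mu$ and $\delta/2\le t\le\delta$,
\begin{equation}\label{aa}
\delta a_\delta+\tilde a_\delta/\delta\lesssim\min(1,U(\zeta,t)).
\end{equation}
Consequently
\[
\int_{d\le\mu}\frac{\ell_\zeta}{d^{1+\sigma}}\,dm=\frac{\tilde a_\mu}{\mu^{1+\sigma}}+(1+\sigma)\int_0^\mu\frac{\tilde a_\delta}{\delta^{2+\sigma}}\,d\delta\lesssim\Theta .
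\]
If $\mu<1$, continuity gives $\max(\mu a_\mu,\tilde a_\mu/\mu)=2$. Then \eqref{aa} yields $a_\mu^\sigma\lesssim\mu^{-\sigma}\lesssim\Theta$, and so $X_\mu\lesssim\Theta$. If $\mu=1$, then
\[
X_3\lesssim\Theta+a_1\lesssim\Theta,\qquad X_1\lesssim\Theta+\min(1,U(\zeta,1))^\sigma .
\]
Take $\lambda=\mu_h$ where $\mu_h<1$, and $\lambda=3$ elsewhere. Lemma~\ref{n1} gives $E_\alpha(h,\lambda)\lesssim\cD_\alpha(f)$. This proves the first assertion of Theorem~\ref{answer}.

Now let $\alpha\le1/2$, so that $\sigma\ge1/2$. By \eqref{Ubound} with $q=4$ and $t=1$,
\[
h(\zeta)^2\min(1,U(\zeta,1))^\sigma\lesssim\|f-f(\zeta)\|_4^2\lesssim\|f-f(0)\|_4^2+|f(\zeta)-f(0)|^2 .
\]
By the Sobolev embedding, the integral of the right side is at most
\[
C\|f-f(0)\|_4^2\lesssim\cD_{1/2}(f)\le\cD_\alpha(f).
\]
Hence $E_\alpha(h,\mu_h)\lesssim\cD_\alpha(f)$. The failure for $\alpha>1/2$ is shown in the next section.

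\section{The examples}\label{examples}

Let $\sigma<1$, let $E$ be a union of disjoint arcs $E_j$, and let $h=a\exp(-b\one_E)$ with $a,b>0$. Since $|O_h'|\le a|(\log O_h)'|$, (F1) gives
\begin{equation}\label{step}
[O_h]^p\lesssim(ab)^p[\one_E]^p\lesssim(ab)^p\sum_jm(E_j)^{1-\sigma}.
\end{equation}

\subsection*{Sharpness in Theorem~\ref{main}}
Let $f=1-z$, so that $h(x)=2|\sin(x/2)|$. For $|x|\le t/4$ and $t\le1$ we have $|\Delta_t^2h(x)|\gtrsim t$. So if $1+1/p\le s<2$, then $[h]=\infty$ although $[f]<\infty$.

Now let $\sigma\le1/2$. For $j\ge j_0$, with $j_0$ large, put
\[
\delta_j=\frac1{j\log^2j},\qquad\varepsilon_j=\delta_j^{1/(1-\sigma)}.
\]
Choose disjoint arcs of lengths $2\delta_j$, and let $E_j$ be the concentric arcs of lengths $\varepsilon_j$. Let $h=1/2$ on $\bigcup E_j$ and $h=1$ elsewhere, and put $f=O_h$. By \eqref{step}, $[f]^p\lesssim\sum\delta_j<\infty$.

At angular distance $y\in(\varepsilon_j,\delta_j)$ from the centre of $E_j$, we have $h=1$ and $A_f\gtrsim\varepsilon_j/y^2$. Since $y^{-2\sigma}\ge\varepsilon_j^{1-2\sigma}/y$ there,
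\[
\int_\T h^pA_f^\sigma\,dm\gtrsim\sum_j\varepsilon_j^{1-\sigma}\log\frac{\delta_j}{\varepsilon_j}\asymp\sum_j\frac1{j\log j}=\infty .
\]
Thus \eqref{closed} fails, even as a criterion for membership.

\subsection*{End of the proof of Theorem~\ref{answer}}
Let $1/2<\alpha<1$. Let $h=1/2$ on an arc of length $\varepsilon$ centred at $1$, and $h=1$ elsewhere. By \eqref{step}, $\cD_\alpha(O_h)\lesssim\varepsilon^\alpha$.

Since $\mu_h\le1$, for small $\varepsilon$ we have $a_{\mu_h}\ge a_1\gtrsim\varepsilon$ on the left half of the circle. Hence $E_\alpha(h,\mu_h)\gtrsim\varepsilon^{1-\alpha}$. The ratio $\varepsilon^{1-2\alpha}$ is unbounded as $\varepsilon\to0$. \qed

\subsection*{Proof of Theorem~\ref{nogo}}
Suppose that $k$ exists, and let $\mathcal K(h)$ denote the double integral. Put $p=2$ and $\sigma=1-\alpha$. All the functions below are bounded by $1$, so the argument applies with or without the term $\|h\|_2^2$.

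Split $\T$ into two half circles $Y_0$ and $Y$, and split $Y$ into equal arcs $Z_1,\dots,Z_n$. For large $M$, define step functions by the following table.
\[
\begin{array}{c|ccc}
 &Y_0&Y\setminus Z_j&Z_j\\\hline
h_j&1&1/M&e^{-M}\\
g&1&1/M&1/M\\
g'&1&e^{-M}&e^{-M}\\
g_j&1/M&1/M&e^{-M}
\end{array}
\]
Consider a pair $(\zeta,\xi)$. If neither point lies in $Z_j$, then $h_j$ agrees with $g$ at both points. If both lie in $Y$, it agrees with $g_j$. The remaining pairs form the set $(Y_0\times Z_j)\cup(Z_j\times Y_0)$, where $h_j$ agrees with $g'$. These last sets are disjoint for different $j$. As $k\ge0$, it follows that
\begin{equation}\label{three}
\sum_{j=1}^n\mathcal K(h_j)\le n\mathcal K(g)+\sum_{j=1}^n\mathcal K(g_j)+\mathcal K(g').
\end{equation}

We estimate each term, with constants independent of $n$ and $M$. By \eqref{step}, $\mathcal K(g_j)\lesssim1$. For $f=O_{g'}$ we have $A_f=0$ on $Y$, and $A_f(\zeta)\lesssim M/\operatorname{dist}(\zeta,Y)$ on $Y_0$. Since $\sigma<1$, \eqref{lam} gives $\mathcal K(g')\lesssim M^\sigma$. In the same way, $\mathcal K(g)\lesssim(\log M)^\sigma$.

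For $f=O_{h_j}$, $\zeta\in Y_0$ and $t=n/M\le1$, we have $U(\zeta,t)\ge1/10$. So $\Lambda_f\ge M/n$ on $Y_0$, and \eqref{lam} gives $\mathcal K(h_j)\gtrsim(M/n)^\sigma$. Now \eqref{three} becomes
\[
n^{\alpha}M^\sigma\lesssim n(\log M)^\sigma+n+M^\sigma .
\]
Letting $M\to\infty$ gives $n^\alpha\lesssim1$ for every $n$, which is impossible. \qed

\begin{thebibliography}{99}
\bibitem{Ah} P. Ahern, \emph{The mean modulus and the derivative of an inner function}, Indiana Univ. Math. J. 28 (1979), 311--347.
\bibitem{Ale} A. Aleman, \emph{Hilbert spaces of analytic functions between the Hardy and the Dirichlet space}, Proc. Amer. Math. Soc. 115 (1992), 97--104.
\bibitem{BEEH} H. Bahajji-El Idrissi, O. El-Fallah, Y. Elmadani, A. Hanine, \emph{Superharmonically weighted Dirichlet spaces}, arXiv:2605.13787.
\bibitem{Boe} B. B\"oe, \emph{A norm on the holomorphic Besov space}, Proc. Amer. Math. Soc. 131 (2003), 235--241.
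\bibitem{BM} G. Bourdaud, Y. Meyer, \emph{Fonctions qui op\`erent sur les espaces de Sobolev}, J. Funct. Anal. 97 (1991), 351--360.
\bibitem{BH} B. Bouya, A. Hartmann, \emph{Carleson's formula for some weighted Dirichlet spaces}, arXiv:2301.10104.
\bibitem{Car} L. Carleson, \emph{A representation formula for the Dirichlet integral}, Math. Z. 73 (1960), 190--196.
\bibitem{DLM} A. Dayan, A. Llinares, M. Monsalve-L\'opez, \emph{$A^p_\alpha$ classes in the Dirichlet range: inner-outer factorization, Carleson measures and weak products}, arXiv:2604.21347.
\bibitem{Dor} J. R. Dorronsoro, \emph{Mean oscillation and Besov spaces}, Canad. Math. Bull. 28 (1985), 474--480.
\bibitem{Dya} K. M. Dyakonov, \emph{Besov spaces and outer functions}, Michigan Math. J. 45 (1998), 143--157.
\bibitem{Pav} M. Pavlovi\'c, \emph{On Dyakonov's paper ``Equivalent norms on Lipschitz-type spaces of holomorphic functions''}, Acta Math. 183 (1999), 141--143.
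\bibitem{Pel} V. V. Peller, \emph{Hankel operators and their applications}, Springer, 2003.
\bibitem{Rei} A. Reijonen, \emph{Besov spaces induced by doubling weights}, arXiv:1901.06940.
\bibitem{RS} S. Richter, C. Sundberg, \emph{A formula for the local Dirichlet integral}, Michigan Math. J. 38 (1991), 355--379.
\bibitem{Shi} N. A. Shirokov, \emph{Outer functions from the analytic O. V. Besov classes}, Zap. Nauchn. Sem. POMI 217 (1994), 172--217.
\bibitem{Tri} H. Triebel, \emph{Theory of function spaces II}, Birkh\"auser, 1992.
\bibitem{VS} S. A. Vinogradov, N. A. Shirokov, \emph{On the factorization of analytic functions with the derivative in $H^p$}, Zap. Nauchn. Sem. LOMI 22 (1971), 8--27.
\end{thebibliography}

\end{document}
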